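\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\db}{\overline\partial}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Eigenvalues and Monge-Amp\`ere volumes]{Eigenvalues of Gauduchon Metrics and Monge-Amp\`ere Volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 58J50; Secondary: 32W20, 53C55}

\begin{abstract}
Let $(X,\omega)$ be a compact Hermitian manifold of dimension $n$. We determine when the Laplace eigenvalues of all Gauduchon metrics on $X$, normalized by their degree, satisfy a uniform upper bound of the order $k^{1/n}$ predicted by Weyl's law. This is the case if and only if the infimum $v$ of the Monge-Amp\`ere volumes $\int_X(\omega+dd^cu)^n$ is positive. For large $k$ the best bound is then $(k/v)^{1/n}$, up to factors that depend only on $n$. In particular, Korevaar's inequality for Riemann surfaces extends, with the optimal exponent, to all compact complex surfaces and to all manifolds of the Fujiki class.
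\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $X$ be a compact Riemann surface. Given a conformal metric $g$ on $X$, let $0=\lambda_0(g)<\lambda_1(g)\le\cdots$ be the eigenvalues of its Laplacian. Korevaar \cite{Kor} proved that
\begin{equation}\label{0.1}
\lambda_k(g)\operatorname{Area}(X,g)\le Ck,
\end{equation}
where $C$ is independent of $g$ and $k$. Thus the order of growth given by Weyl's law holds uniformly in the metric.

In higher dimensions the metrics have to be restricted \cite{CD}. One possibility, also treated in \cite{Kor}, is to fix a conformal class. Another is to fix a complex structure. For a K\"ahler class on a projective manifold of dimension $n$, Bourguignon, Li and Yau \cite{BLY} bounded $\lambda_1$, and Kokarev \cite{Kok} proved $\lambda_k\le Ck$. Recently Yuan \cite{Yu} extended the linear bound to all compact K\"ahler manifolds and obtained the optimal bound $\lambda_k\le Ck^{1/n}$ in the projective case. We refer to Medvedev \cite{Me} for an account of these results. They leave the question of which compact complex manifolds admit a bound of the optimal order.

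In this paper we answer this question without any algebraic or K\"ahler assumption. Let $X$ be a compact connected complex manifold of dimension $n$. A Hermitian form $\eta$ on $X$ is called a Gauduchon metric if $\partial\db\eta^{n-1}=0$. Every conformal class of Hermitian metrics contains one \cite{Ga}. We fix a Hermitian form $\omega$ and put
$$\deg(\eta)=\frac{\int_X\omega\wedge\eta^{n-1}}{\int_X\eta^n},\qquad
\Lambda_k(X,\omega)=\sup_\eta\frac{\lambda_k(\eta)}{\deg(\eta)}.$$
Here $\eta$ runs over all Gauduchon metrics and $\lambda_k(\eta)$ refers to the Riemannian Laplacian on functions. If $\omega$ and $\eta$ are cohomologous K\"ahler forms, then $\deg(\eta)=1$. If $n=1$, then (\ref{0.1}) says that $\Lambda_k=O(k)$.

It turns out that the growth of $\Lambda_k$ is governed by the number
\begin{equation}\label{0.2}
v(\omega)=\inf\Bigl\{\int_X(\omega+dd^cu)^n\;\Big|\;u\in C^\infty(X),\ \omega+dd^cu>0\Bigr\},
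\end{equation}
which was introduced by Guedj and Lu \cite{GL} in their study of Monge-Amp\`ere equations on Hermitian manifolds. Our main result is the following theorem.

\begin{thm}\label{th0.1}
Let $(X,\omega)$ be a compact connected Hermitian manifold of dimension $n$ and let $v=v(\omega)$.
\begin{enumerate}
\item[1)] Suppose that $v>0$. Then there are constants $C_n$, depending only on $n$, and $B=B(X,\omega)$ such that for every Gauduchon metric $\eta$ and every $k\ge1$,
$$\lambda_k(\eta)\le\bigl(C_n(k/v)^{1/n}+B\bigr)\deg(\eta).$$
\item[2)] In all cases,
$$\liminf_{k\to\infty}k^{-1/n}\Lambda_k(X,\omega)\ge4\pi(n!)^{2/n}v^{-1/n}\in(0,\infty].$$
\end{enumerate}
In particular, $\Lambda_k(X,\omega)=O(k^{1/n})$ if and only if $v(\omega)>0$.
\end{thm}

By \cite[Theorem A]{GL}, the condition $v(\omega)>0$ is independent of $\omega$ and is a bimeromorphic invariant of $X$. It holds if $\omega$ is K\"ahler, or if $n=2$ and $\omega$ is Gauduchon, because the integral in (\ref{0.2}) is then independent of $u$. This gives the following corollary.

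\begin{cor}\label{cor0.2}
Let $X$ be a compact complex surface, or a compact complex manifold which is bimeromorphic to a K\"ahler manifold. Then $\Lambda_k(X,\omega)$ is bounded above and below by positive multiples of $k^{1/n}$.
\end{cor}

The corollary applies, for example, to Inoue surfaces, which contain no curves and carry no nonconstant meromorphic functions. So the test functions cannot come from maps to projective spaces, as they do in \cite{BLY} and \cite{Kok}. We construct them from weighted spaces of holomorphic functions on coordinate balls.

In section 2 we attach to a plurisubharmonic weight $\phi$, a point $w$ and a small number $t$ a neighborhood $D_w$ of $w$ whose Monge-Amp\`ere volume is $t^n$. It is the set where $\phi$ differs from its envelope with a pole at $w$. Such envelopes, and their relation to holomorphic sections that vanish to high order, have been studied by Berman \cite{Be} and by Ross and Witt Nystr\"om \cite{RW}.

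Section 3 contains the main step. Given a volume form on $X$, we find a weight for which the sets $D_w$ overlap, on average, as little as possible up to a constant factor. The weight is obtained from a fixed point problem for quasi-plurisubharmonic functions on $X$. This is the only place where the assumption $v>0$ enters.

In section 4 we consider the orthogonal projections onto the spaces of jets at $w$. The inner products of these projections are controlled by the overlaps of the sets $D_w$. Their derivatives in $w$ are given by a Pl\"ucker formula, and this formula makes the Dirichlet integral depend only on the degree of the metric.

In section 5 we deduce the upper bound. We prove it more generally for arbitrary volume forms and for manifolds that map onto $X$. In section 6 we prove the lower bound and derive a consequence for Monge-Amp\`ere volumes.

\section{Preliminaries}

We put $dd^c=\frac{i}{2\pi}\partial\db$ and $\beta=dd^c|z|^2$. Then $(dd^c\log|z|^2)^n=\delta_0$. We say that a plurisubharmonic (psh) function $h$ has a \emph{pole of order at least $t$} at $w$ if $h\le t\log|z-w|^2+O(1)$ near $w$. Euclidean balls are denoted by $B(w,r)$, and $B_r=B(0,r)$. Until the end of section 4, the letter $C$ stands for positive constants that depend only on $n$.

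We use the basic theory of the Monge-Amp\`ere operator for psh functions which are locally bounded outside a point \cite{BT}, \cite[Ch.~III]{De1}, \cite{GZ}. In addition we need the following four results.

\smallskip
\noindent
(A) Let $f\in C^0(X)$ and let $\cP(f)$ be the largest $\omega$-psh function below $f$. Then $\cP(f)$ is continuous, and the measure $(\omega+dd^c\cP(f))^n$ is carried by the set $\{\cP(f)=f\}$ \cite[\S2]{GL}. A continuous $\omega$-psh function $u$ is a uniform limit of smooth strictly $\omega$-psh functions \cite{BK}. Hence it satisfies $\int_X(\omega+dd^cu)^n\ge v(\omega)$.

\smallskip
\noindent
(B) Let $\theta_\delta$ be a standard radial mollifier supported in $B_\delta$. If $h$ is a bounded psh function, then the difference of the convolutions $h*\theta_\delta$, formed in two holomorphic coordinate systems, tends to zero locally uniformly as $\delta\to0$ \cite{BK}.

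\smallskip
\noindent
(C) Let $h$ be psh on $B_5$ and let $\alpha$ be a $\db$-closed $(0,1)$-form with $\int|\alpha|^2e^{-h}<\infty$. Then there is a function $f$ with $\db f=\alpha$ and $\int|f|^2e^{-h}\le C\int|\alpha|^2e^{-h}$ \cite{Ho}.

\smallskip
\noindent
(D) Let $\phi$ be smooth and strictly psh near $\overline B_5$. Let $K_m$ be the Bergman kernel of $B_5$ for the measure $e^{-m\phi}dV$, where $dV$ is Lebesgue measure. Then, pointwise on $B_5$,
$$n!\,m^{-n}K_m(z,z)e^{-m\phi(z)}\,dV\longrightarrow(dd^c\phi)^n$$
as $m\to\infty$ \cite{En}.

\smallskip
Next we fix an atlas. After multiplying $\omega$ by a large constant, we can find finitely many holomorphic charts $z^j\colon U_j\to B_6$, onto $B_6$, with the following properties. Here $U_j(r)=\{|z^j|<r\}$.
\begin{enumerate}
\item[(i)] In each chart, $\frac12\beta\le\omega\le2\beta$.
\item[(ii)] The sets $U_j(1)$ cover $X$.
\item[(iii)] The charts can be divided into $J$ families, each consisting of pairwise disjoint sets, where $J$ depends only on $n$.
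\end{enumerate}
Indeed, for the rescaled metric every point is the center of a chart of large radius that satisfies (i). We take as centers a maximal $c$-separated set, where $c>0$ is a small dimensional constant. Comparing volumes shows that each $U_j$ meets at most $C$ of the others, and (iii) follows by coloring. We use this normalization of $\omega$ in sections 3 and 4.

\section{Envelopes with a pole}

Let $\phi$ be a continuous function on $B_5$ such that $\phi-|z|^2$ is psh, and put $\sigma=(dd^c\phi)^n$. Let $0<t\le1/4$ and $w\in B_3$. We call a psh function $h$ on $B(w,1)$ \emph{admissible} if $h\le\phi$ and $h$ has a pole of order at least $t$ at $w$. Let $\psi_w$ be the supremum of the admissible functions, extended by $\phi$ outside $B(w,1)$. We set
$$D_w=\{\psi_w<\phi\}.$$
The map $\phi\mapsto\psi_w$ is increasing and commutes with the addition of constants.

\begin{lem}\label{l2.1}
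\begin{enumerate}
\item[1)] The function $\psi_w$ is psh on $B_5$, and $D_w$ is an open subset of $B(w,1/2)$. The function $(w,z)\mapsto e^{\psi_w(z)}$ is continuous.
\item[2)] We have $\sigma(D_w)\le t^n$.
\item[3)] If $\phi$ is smooth, then $\sigma(D_w)=t^n$ and $\int_{D_w}\phi\,d\sigma\ge t^n\phi(w)$.
\end{enumerate}
\end{lem}

\begin{proof}
1) The supremum of a psh function over $B(w,r)$ is convex in $\log r$. Hence every admissible $h$ satisfies
\begin{equation}\label{2.1}
h(z)\le t\log|z-w|^2+\sup_{B_4}\phi,\qquad z\in B(w,1).
\end{equation}
So the upper semicontinuous regularization of $\psi_w$ is admissible, and it equals $\psi_w$.

Let $\gamma(z)=t\log(|z|^2/t)+t-|z|^2$ for $|z|^2\le t$, and $\gamma(z)=0$ otherwise. Then $\gamma\le0$ and $|z|^2+\gamma$ is psh. Thus $\phi+\gamma(\cdot-w)$ is admissible. It follows that $\psi_w=\phi$ outside $B(w,1/2)$ and that
\begin{equation}\label{2.2}
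\psi_w=t\log|z-w|^2+O(1)\quad\text{near }w.
\end{equation}
It also follows that a function $h$ which satisfies the conditions for admissibility only on $B(w,3/4)$ lies below $\psi_w$ there. Indeed, $\max(h,\psi_w)$ extends by $\phi$ to an admissible function.

Let $0<|z-w|<3/4$ and let $(w',z')$ be close to $(w,z)$. Choose a complex affine map $G$ close to the identity with $G(w')=w$ and $G(z')=z$. The last remark applies to $\psi_w\circ G-\varepsilon$, with $\varepsilon$ small, and gives $\psi_w(z)-\varepsilon\le\psi_{w'}(z')$. By symmetry, $\psi$ is continuous at $(w,z)$. On the diagonal, the continuity of $e^\psi$ follows from (\ref{2.1}).

2) By (\ref{2.2}), the measure $(dd^c\psi_w)^n$ has mass $t^n$ at $w$. By balayage it vanishes on $D_w\setminus\{w\}$. Since $\phi=\max(\psi_w,\phi)$, it is at most $\sigma$ on the set $\{\psi_w=\phi\}$. By Stokes' theorem it has the same mass on $B(w,1)$ as $\sigma$. Hence $\sigma(D_w)\le t^n$.

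3) We use an argument of Bedford and Taylor \cite{BT}. Let $E$ be a small complex matrix. For a suitable constant $c_\phi$, the function
$$\tfrac12\psi_w\bigl(z+E(z-w)\bigr)+\tfrac12\psi_w\bigl(z-E(z-w)\bigr)-c_\phi|E|^2$$
satisfies the conditions for admissibility on $B(w,3/4)$. So it lies below $\psi_w$. This shows that $\psi_w$ is locally semiconcave away from $w$. Being subharmonic, it is of class $C^{1,1}$ there. The second derivatives of $\psi_w$ and $\phi$ therefore agree almost everywhere on $\{\psi_w=\phi\}$, and we get
\begin{equation}\label{2.3}
1_{D_w}\sigma-t^n\delta_w=(dd^c\phi)^n-(dd^c\psi_w)^n=dd^c\bigl((\phi-\psi_w)S\bigr),
\end{equation}
where $S=\sum_{p=0}^{n-1}(dd^c\phi)^p\wedge(dd^c\psi_w)^{n-1-p}$. The current $(\phi-\psi_w)S$ is positive and has compact support. Pairing (\ref{2.3}) with $1$ and with $\phi$ proves 3).
\end{proof}

\section{The choice of the weight}

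In this section and the next we assume that $v=v(\omega)>0$. We fix a probability measure $\mu$ on $X$ with smooth positive density, and a number $0<t\le1/8$. By (ii) and (iii), there is a family $I$ of pairwise disjoint charts such that the sets $W(r)=\bigcup_{j\in I}U_j(r)$ satisfy
\begin{equation}\label{3.1}
\mu(W(1))\ge1/J.
\end{equation}

In each chart we put $\rho=3|z|^2$, so that $0\le\rho\le108$. If $u$ is $\omega$-psh, then by (i)
\begin{equation}\label{3.2}
dd^c(\rho+u)\ge\beta+(\omega+dd^cu).
\end{equation}
Thus section 2 applies to $\phi=\rho+u$ whenever $u$ is continuous. For $w\in W(3)$, let $\psi^u_w$ be the envelope of $\rho+u$ with a pole of order $2t$ at $w$, formed in the chart of $I$ that contains $w$. Put $g^u_w=\rho+u-\psi_w^u$ in this chart and $g^u_w=0$ elsewhere. For $s>0$ we define a continuous function on $X$ by
$$c_s[u](z)=\int_{W(3)}\min\bigl(g^u_w(z)/s,\,1\bigr)\,d\mu(w).$$

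\begin{lem}\label{l3.1}
For all $L,s>0$ there is a continuous $\omega$-psh function $u_s$ such that
$$-L\le u_s\le-L\,c_s[u_s],\qquad \sup_Xu_s\ge-L(2t)^n/v.$$
\end{lem}

\begin{proof}
The function $u-\min(g^u_w,s)$ equals $\max(\psi^u_w-\rho,u-s)$ in the chart of $w$, and it equals $u$ elsewhere. Therefore the map $u\mapsto u-s\,c_s[u]$ is increasing and commutes with the addition of constants. So it does not increase distances in $C^0(X)$. The same holds for $\cP$. Hence
$$u\longmapsto\cP\Bigl(\frac{L}{L+s}\bigl(u-s\,c_s[u]\bigr)\Bigr)$$
is a contraction of the complete metric space of continuous $\omega$-psh functions. Let $u_s$ be its fixed point.

Since $\inf u_s\ge\frac{L}{L+s}(\inf u_s-s)$, we have $u_s\ge-L$. The inequality $u_s\le\frac L{L+s}(u_s-s\,c_s[u_s])$ is the same as $u_s\le-L\,c_s[u_s]$. By (A), equality holds almost everywhere with respect to $(\omega+dd^cu_s)^n$. Using (\ref{3.2}) and Lemma \ref{l2.1}, 2), we obtain
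\begin{equation*}
\begin{split}
-v\sup_Xu_s&\le\int_X(-u_s)(\omega+dd^cu_s)^n\\
&=L\int_Xc_s[u_s]\,(\omega+dd^cu_s)^n\le L(2t)^n.\qedhere
\end{split}
\end{equation*}
\end{proof}

Now we let $s$ tend to zero and pass to smooth weights.

\begin{prop}\label{p3.2}
For every chart of the atlas there is a smooth function $\phi_j$, defined near the closure of $U_j(5)$, such that the following holds.
\begin{enumerate}
\item[1)] The function $\phi_j-|z^j|^2$ is psh, and $|\phi_i-\phi_j|\le C$ on $U_i(5)\cap U_j(5)$.
\item[2)] For $j\in I$ and $w\in U_j(2)$, let $D_w$ be the set attached to $\phi_j$, $w$ and $t$. Let $\sigma$ be the measure on $W(5)$ which equals $(dd^c\phi_j)^n$ on $U_j(5)$. Then
$$\int_{W(2)}\int_{W(2)}\sigma(D_w\cap D_{w'})\,d\mu(w)\,d\mu(w')\le C\,t^{2n}/v.$$
\end{enumerate}
\end{prop}

\begin{proof}
The $\omega$-psh functions with supremum zero form a compact subset of $L^1(X)$. Hence there is a constant $c_\mu$ with $\int_X(\sup u-u)\,d\mu\le c_\mu$ for every $\omega$-psh function $u$. We fix $L$ so large that $108+c_\mu\le L(2t)^n/v$. Along a sequence $s\to0$, the functions of Lemma \ref{l3.1} converge in $L^1(X)$ to an $\omega$-psh function $u$. It satisfies $-L\le u\le0$ and
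\begin{equation}\label{3.3}
\int_X(108-u)\,d\mu\le2L(2t)^n/v.
\end{equation}
In the $j$-th chart we put $\phi_j=(\rho+u)*\theta_\delta$. By (\ref{3.2}) and (B), statement 1) holds if $\delta<1/2$ is small enough. We also take $\delta$ so small that, in each chart, a translation of length at most $\delta$ changes the density of $\mu$ on $B_3$ by at most a factor $2$.

For $z\in W(3)$ let
$$c(z)=\mu\{w\in W(2)\mid z\in D_w\}.$$
We claim that
\begin{equation}\label{3.4}
c(z)\le-\frac4L\,(u*\theta_\delta)(z).
\end{equation}
Let $z\in U_j(3)$ with $j\in I$. We work in this chart. Put $\phi^s=(\rho+u_s)*\theta_\delta$ and $\varepsilon_s=\sup_{B_5}|\phi^s-\phi_j|$. Then $\varepsilon_s\to0$. For $w\in B_2$ let
$$Y_w=\{y\in B_\delta\mid g^{u_s}_{w+y}(z+y)\ge s\},\qquad b(w)=\int_{Y_w}\theta_\delta(y)\,dy.$$
By the choice of $\delta$ and by Lemma \ref{l3.1},
\begin{equation}\label{3.5}
\int_{B_2}b\,d\mu\le2\,(c_s[u_s]*\theta_\delta)(z)\le-\frac2L\,(u_s*\theta_\delta)(z).
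\end{equation}
Suppose that $b(w)\le1/2$, and consider the psh function
$$h=\int_{B_\delta\setminus Y_w}\psi^{u_s}_{w+y}(\cdot+y)\,\theta_\delta(y)\,dy
+\int_{Y_w}(\rho+u_s)(\cdot+y)\,\theta_\delta(y)\,dy.$$
We have $h\le\phi^s$ and $h(z)\ge\phi^s(z)-s$. By (\ref{2.1}), $h$ has a pole of order at least $2t(1-b(w))\ge t$ at $w$. Thus $h-\varepsilon_s$ is admissible for $\phi_j$, and the envelope $\psi_w$ of $\phi_j$ satisfies $\phi_j(z)-\psi_w(z)\le s+2\varepsilon_s$. Together with (\ref{3.5}) this gives
$$\mu\{w\in B_2\mid\phi_j(z)-\psi_w(z)>s+2\varepsilon_s\}\le-\frac4L\,(u_s*\theta_\delta)(z).$$
Letting $s\to0$ proves (\ref{3.4}).

We have $-u*\theta_\delta\le108-\phi_j$ and $\phi_j\ge\rho+u\ge u$. So (\ref{3.4}) and Lemma \ref{l2.1}, 3) imply that for $w\in U_j(2)$,
$$\int_{D_w}c\,d\sigma\le\frac4L\int_{D_w}(108-\phi_j)\,d\sigma\le\frac{4t^n}L\bigl(108-u(w)\bigr).$$
By Fubini's theorem, the integral of the left hand side over $w\in W(2)$ is the double integral in 2). By (\ref{3.3}) it is at most $2^{n+3}t^{2n}/v$.
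\end{proof}

\section{Jets of holomorphic functions}

Let $m$ be a large integer and $M=\lceil mt\rceil$. For each chart, let $\cH_j$ be the Hilbert space of holomorphic functions on $U_j(5)\cong B_5$ with the norm $\|f\|_j^2=\int|f|^2e^{-m\phi_j}dV$. We omit the index $j$ when only one chart is involved.

For $w\in B_5$ let $e_\alpha(w)\in\cH$ be the vector that represents the functional $f\mapsto\partial^\alpha f(w)$. It depends antiholomorphically on $w$. Let $P_l(w)$ be the orthogonal projection onto the span of the vectors $e_\alpha(w)$ with $|\alpha|<l$, and let $G_l(w)>0$ be their Gram determinant. The rank of $P_l(w)$ is $N_l=\binom{l+n-1}{n}$. Its kernel consists of the functions that vanish to order at least $l$ at $w$.

First we compare the projections at two different points.

\begin{lem}\label{l4.1}
Let $j\in I$ and $w,w'\in U_j(2)$. Then
$$\limsup_{m\to\infty}\,n!\,m^{-n}\Tr\bigl(P_M(w)P_M(w')\bigr)\le\sigma(D_w\cap D_{w'}).$$
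\end{lem}

\begin{proof}
Write $P=P_M(w)$, $P'=P_M(w')$, $Q=1-P$ and $Q'=1-P'$. For a compact set $E\subset B_5$, let $T_E$ be the operator on $\cH$ whose quadratic form is $\int_E|f|^2e^{-m\phi}dV$. Then $0\le T_E\le1$. By (D) and Fatou's lemma,
\begin{equation}\label{4.1}
\liminf_{m\to\infty}\,n!\,m^{-n}\Tr T_E\ge\sigma(E).
\end{equation}

By the mean value inequality there is a sequence $\varepsilon_m\to0$ such that $|f|^2\le e^{m(\phi+\varepsilon_m)}$ on $B_4$ whenever $\|f\|=1$. If in addition $Pf=0$, then $m^{-1}\log|f|^2-\varepsilon_m$ is admissible. Hence the Bergman kernel of $\ker P$ is at most $e^{m(\psi_w+\varepsilon_m)}$ on the diagonal of $B(w,1)$. For compact $E\subset D_w$ it follows that $\Tr(QT_E)\to0$. In particular $\Tr T_E\le N_M+o(1)$, and the trace norm satisfies
\begin{equation}\label{4.2}
\|T_E-PT_EP\|_1\le2\|QT_E\|_1\le2\bigl(\Tr(QT_E)\Tr T_E\bigr)^{1/2}=o(m^n).
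\end{equation}

Now let $E\subset D_w\setminus D_{w'}$ and $E'\subset D_{w'}$ be compact. Since $P\ge PT_EP$, it follows from (\ref{4.2}) that
$$\Tr(PQ')\ge\Tr T_E-\Tr(T_EP')-o(m^n).$$
Since $T_E\le1-T_{E'}$ and $\Tr(Q'T_{E'})\to0$, we have
$$\Tr(T_EP')\le N_M-\Tr T_{E'}+o(1).$$
Therefore
$$\Tr(PP')=N_M-\Tr(PQ')\le2N_M-\Tr T_E-\Tr T_{E'}+o(m^n).$$
By (\ref{4.1}), the upper limit in the lemma is at most $2t^n-\sigma(E)-\sigma(E')$. We let $E$ and $E'$ exhaust the two sets and use $\sigma(D_w)=\sigma(D_{w'})=t^n$.
\end{proof}

Let $A(w)=\sum_{l=1}^MP_l(w)$. This operator has the eigenvalue $M-l+1$ with multiplicity $N_l-N_{l-1}$. Hence its Hilbert-Schmidt norm $\|A\|$ depends neither on $w$ nor on the chart, and
\begin{equation}\label{4.3}
\|A\|^2\ge M^{n+2}/C,\qquad0\le A(w)\le M\,P_M(w).
\end{equation}
In the $j$-th chart we put
$$F_j=\frac{A}{\|A\|},\qquad R_j=\frac1{\|A\|^2}\sum_{l=1}^M\log G_l.$$
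Then $F_j$ is a smooth map into the unit sphere of the real Hilbert space of selfadjoint Hilbert-Schmidt operators on $\cH_j$. If $F$ is a smooth map into a real Hilbert space, with components $F^p$ in an orthonormal basis, we write
$$\Theta(F)=\sum_pi\,\partial F^p\wedge\db F^p.$$

The next lemma is a form of the infinitesimal Pl\"ucker formula for osculating spaces, compare \cite[Ch.~2, \S4]{GH}.

\begin{lem}\label{l4.2}
We have $\Theta(F_j)=i\partial\db R_j$.
\end{lem}

\begin{proof}
Let $e\colon\C^{N_l}\to\cH$ be the map with columns $e_\alpha(w)$, $|\alpha|<l$. Then $P_l=e(e^*e)^{-1}e^*$ and $G_l=\det(e^*e)$. Let $\xi$ be a constant vector field of type $(1,0)$. Since $e^*$ is holomorphic in $w$, we have
$$\overline\xi P_l=(1-P_l)(\overline\xi e)(e^*e)^{-1}e^*.$$
Hence
$$\|\overline\xi P_l\|^2=\Tr\bigl((e^*e)^{-1}(\overline\xi e)^*(1-P_l)(\overline\xi e)\bigr)=\xi\overline\xi\log G_l.$$
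The range of $\overline\xi e$ is contained in that of $P_{l+1}$. So the range of $\overline\xi P_l$ is contained in that of $P_{l+1}-P_l$. Thus the operators $\overline\xi P_l$ are mutually orthogonal, and the lemma follows by summing over $l$.
\end{proof}

The potentials $R_j$ are defined only locally. We compare them by the method used in Demailly's regularization theorem \cite{De2}.

\begin{lem}\label{l4.3}
We have $|R_i-R_j|\le C/t$ on $U_i(3)\cap U_j(3)$.
\end{lem}

\begin{proof}
Let $w\in U_i(3)\cap U_j(3)$ and $1\le l\le M$. By (i), the differential of the change of coordinates and its inverse have norm at most $2$. So the ball $B(w,1/2)$ of the $j$-th chart is contained in $U_i(4)$. Let $\chi$ be a standard cutoff function, supported in this ball and equal to $1$ on $B(w,1/4)$.

Given $f\in\cH_i$, we solve $\db f_1=f\db\chi$ on $U_j(5)$ by (C), with the weight
$$m\phi_j+(l+n-1)\log|z^j-w|^2.$$
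Then $f_1$ is holomorphic near $w$ and vanishes there to order at least $l$. Hence $\chi f-f_1\in\cH_j$ has the same image as $f$ in the jet space ${\mathcal O}_w/{\mathfrak m}_w^l$. Since $|\phi_i-\phi_j|\le C$ and $l\le m$, we have $\|\chi f-f_1\|_j\le e^{Cm}\|f\|_i$. By symmetry, the quotient norms that $\cH_i$ and $\cH_j$ induce on the jet space agree up to a factor $e^{Cm}$.

Now $G_l$ is the Gram determinant of the functionals $\partial^\alpha|_w$, $|\alpha|<l$, for the dual of the quotient norm. A change of coordinates transforms these functionals by a block triangular matrix. Its determinant is a power of the Jacobian, with an exponent of absolute value at most $lN_l$. Therefore the values of $\log G_l(w)$ in the two charts differ by at most $CmN_l$. Summing over $l$ and using (\ref{4.3}), we get $|R_i-R_j|\le Cm/M\le C/t$.
\end{proof}

\begin{lem}\label{l4.4}
There is a continuous function $R$ on $X$ such that $i\partial\db R\ge-Ct^{-1}\omega$ and such that $R-R_j$ is constant on $U_j(2)$ for each $j\in I$.
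\end{lem}

\begin{proof}
Let $b=C/t$ be the bound of Lemma \ref{l4.3}. We choose functions $\tau_j$ on $U_j(3)$, bounded by $C$ in the $C^2$-norm, which equal $-1$ near the boundary. For $j\in I$ we require $\tau_j=1$ on $U_j(2)$. For $j\notin I$ we require $\tau_j\le0$, and $\tau_j=0$ on $U_j(1)$. Put
$$R(x)=\max\{R_j(x)+2b\,\tau_j(x)\mid x\in U_j(3)\}.$$
By (ii) and Lemma \ref{l4.3}, the $j$-th term does not attain the maximum near the boundary of $U_j(3)$. So $R$ is locally the maximum of finitely many smooth functions, and these are $Ct^{-1}\omega$-psh by Lemma \ref{l4.2}. If $j\in I$, then no other chart of $I$ meets $U_j$. Hence $R=R_j+2b$ on $U_j(2)$.
\end{proof}

\section{The upper bound}

We summarize the preceding construction in a statement that does not depend on the normalization of $\omega$.

\begin{prop}\label{p5.1}
Suppose that $v=v(\omega)>0$. There are constants $\kappa=\kappa(n)$ and $a_0=a_0(X,\omega)$ with the following property. For every absolutely continuous probability measure $\mu$ on $X$ and every $a\ge a_0$, there exist a smooth map $\Psi$ from $X$ into a real Hilbert space and a continuous function $R$ on $X$ such that
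\begin{gather}
\int_X|\Psi|^2d\mu\ge\frac1\kappa,\qquad
\int_X\int_X\langle\Psi(x),\Psi(y)\rangle^2\,d\mu(x)\,d\mu(y)\le\frac{\kappa}{va^n},\label{5.1}\\
\Theta(\Psi)\le a\,\omega+i\partial\db R\quad\text{in the sense of currents.}\label{5.2}
\end{gather}
\end{prop}

\begin{proof}
If we replace $(\omega,a)$ by $(r\omega,a/r)$, then $a\omega$ and $va^n$ do not change. So we may normalize $\omega$ as in section 1.

First assume that $\mu$ has a smooth positive density, and let $0<t\le1/8$. For $j\in I$ let $0\le\chi_j\le1$ be a standard cutoff function, supported in $U_j(2)$ and equal to $1$ on $U_j(1)$. We put
$$\Psi=\bigoplus_{j\in I}\chi_jF_j.$$
Then $|\Psi|\le1$, and $\int|\Psi|^2d\mu\ge1/J$ by (\ref{3.1}). The inner product $\langle\Psi(w),\Psi(w')\rangle$ lies in $[0,1]$. It vanishes unless $w$ and $w'$ lie in the same set $U_j(2)$, $j\in I$. In that case (\ref{4.3}) gives
$$\langle\Psi(w),\Psi(w')\rangle^2\le\langle\Psi(w),\Psi(w')\rangle\le CM^{-n}\Tr\bigl(P_M(w)P_M(w')\bigr).$$
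We apply Lemma \ref{l4.1}, Fatou's lemma for bounded functions and Proposition \ref{p3.2}. It follows that for large $m$ the double integral in (\ref{5.1}) is at most $Ct^n/v$. We fix such an $m$.

Since $|F_j|=1$, Lemma \ref{l4.2} shows that on $U_j(2)$,
$$\Theta(\Psi)=i\partial\chi_j\wedge\db\chi_j+\chi_j^2\,i\partial\db R_j\le C\omega+i\partial\db R_j.$$
Outside the supports of the $\chi_j$ we have $\Theta(\Psi)=0$. By Lemma \ref{l4.4}, there is a constant $C'$, depending only on $n$, such that (\ref{5.2}) holds with $a=C'/t$. This proves the proposition for smooth positive densities, with $a_0=8C'$.

A general $\mu$ can be approximated in total variation by such measures. Since $|\Psi|\le1$, the map $\Psi$ of a sufficiently close approximation satisfies (\ref{5.1}) for $\mu$, with $\kappa$ replaced by $2\kappa$.
\end{proof}

Let $Y$ be a compact connected complex manifold of dimension $p$, let $\eta$ be a Gauduchon metric on $Y$, and let $\nu$ be a probability measure on $Y$ with smooth positive density. We denote by $\lambda_k(\eta,\nu)$, $k\ge0$, the eigenvalues in $L^2(\nu)$ of the quadratic form
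$$f\longmapsto\int_Yi\partial f\wedge\db f\wedge\eta^{p-1}=\frac1{2p}\int_Y|\nabla f|_\eta^2\,\eta^p.$$

\begin{thm}\label{th5.2}
Suppose that $v=v(\omega)>0$ and let $\pi\colon Y\to X$ be a surjective holomorphic map. Then for all $k\ge1$,
$$\lambda_k(\eta,\nu)\le\bigl(C_n(k/v)^{1/n}+B\bigr)\int_Y\pi^*\omega\wedge\eta^{p-1},$$
where $C_n$ depends only on $n=\dim X$ and $B$ depends only on $(X,\omega)$.
\end{thm}

\begin{proof}
The map $\pi$ is a submersion outside a null set. So $\mu=\pi_*\nu$ is absolutely continuous. We apply Proposition \ref{p5.1} to $\mu$ with
$$a=\max\bigl(a_0,(4\kappa^3k/v)^{1/n}\bigr).$$
As in Kr\"oger's averaging argument \cite{Kr}, we expand the test map in eigenfunctions. Let $f_0,f_1,\dots$ be an orthonormal basis of real eigenfunctions and put $q_l=|\int_Yf_l\,(\Psi\circ\pi)\,d\nu|^2$. By Parseval's identity and (\ref{5.1}), we have $\sum_lq_l\ge1/\kappa$.

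The number $q_l$ is also the coefficient of $f_l(x)f_l(y)$ in the expansion of the kernel $\langle\Psi(\pi(x)),\Psi(\pi(y))\rangle$. Hence Bessel's inequality and (\ref{5.1}) give
$$\sum_{l<k}q_l\le\Bigl(\frac{k\kappa}{va^n}\Bigr)^{1/2}\le\frac1{2\kappa}.$$
Finally we pull back (\ref{5.2}) to $Y$ and pair it with $\eta^{p-1}$. The term that contains $R$ drops out, because $\partial\db\eta^{p-1}=0$. Therefore
$$\frac{\lambda_k(\eta,\nu)}{2\kappa}\le\sum_l\lambda_l(\eta,\nu)\,q_l
=\int_Y\pi^*\Theta(\Psi)\wedge\eta^{p-1}\le a\int_Y\pi^*\omega\wedge\eta^{p-1}.$$
This proves the theorem.
\end{proof}

\section{The lower Monge-Amp\`ere volume}

\noindent
{\bf Proof of Theorem \ref{th0.1}.}
Let $\eta$ be a Gauduchon metric on $X$ and $\nu=\eta^n/\int_X\eta^n$. Then $\lambda_k(\eta)=2n\,\lambda_k(\eta,\nu)/\int_X\eta^n$. Thus 1) is the case $\pi=\operatorname{id}$ of Theorem \ref{th5.2}.

To prove 2), let $u\in C^\infty(X)$ be such that $\omega_u=\omega+dd^cu>0$. By \cite{Ga} there is a Gauduchon metric of the form $\eta=e^f\omega_u$. By Stokes' theorem and H\"older's inequality,
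$$\int_X\omega\wedge\eta^{n-1}=\int_Xe^{(n-1)f}\omega_u^n
\le\Bigl(\int_X\eta^n\Bigr)^{\frac{n-1}n}\Bigl(\int_X\omega_u^n\Bigr)^{\frac1n}.$$
Hence $\deg(\eta)\le(\int_X\omega_u^n/\int_X\eta^n)^{1/n}$. The volume form of $\eta$ is $\eta^n/n!$, so Weyl's law reads
$$\lim_{k\to\infty}k^{-1/n}\lambda_k(\eta)=4\pi(n!)^{2/n}\Bigl(\int_X\eta^n\Bigr)^{-1/n}.$$
It follows that
$$\liminf_{k\to\infty}k^{-1/n}\Lambda_k(X,\omega)\ge4\pi(n!)^{2/n}\Bigl(\int_X\omega_u^n\Bigr)^{-1/n}.$$
Taking the supremum over $u$ completes the proof.\qed

\smallskip
Since the condition $v>0$ is equivalent to an eigenvalue bound, it can be transported by pulling back test functions. For modifications, the following corollary is part of \cite[Theorem A]{GL}.

\begin{cor}\label{cor6.1}
Let $\pi\colon(Y,\omega_Y)\to(X,\omega)$ be a surjective holomorphic map between compact connected Hermitian manifolds of the same dimension $n$. If $v(\omega)>0$, then $v(\omega_Y)>0$.
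\end{cor}

\begin{proof}
The form $\pi^*\omega$ is bounded by a multiple of $\omega_Y$. So Theorem \ref{th5.2} gives $\Lambda_k(Y,\omega_Y)=O(k^{1/n})$. Now apply Theorem \ref{th0.1}, 2) to $Y$.
\end{proof}

\begin{remark}
Suppose that $v(\omega)=0$. Then $k^{-1/n}\Lambda_k\to\infty$, but we do not determine the exact order of growth. Theorem \ref{th5.2} still gives $\Lambda_k=O(k^{1/2})$ whenever $X$ maps holomorphically onto a compact complex surface. If $v(\omega)>0$, we do not know whether $(v/k)^{1/n}\Lambda_k$ converges as $k\to\infty$.
\end{remark}

\end{document}
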